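\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The $b_{10}$-periodic cohomology of the reduced powers at the prime 3}
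\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the algebra of dual reduced powers at $p=3$. The summand $\Ext_P(\F_3,\F_3)$ of the Adams $E_2$ page for the sphere is $b_{10}$-periodic above a line of slope $\frac1{23}$. Belmont computed a spectral sequence for $b_{10}^{-1}\Ext_P(\F_3,\F_3)$ as far as $E_9$ and conjectured that it has no further differentials. We prove this conjecture and also determine all products: the localization is isomorphic, as a ring, to the Tate cohomology of the derivation $w_n\mapsto w_2^2w_{n-1}^3$ of $\F_3[w_2,w_3,\dots]$. More generally, we construct an exact functor that converts the $b_{10}$-periodic cohomology of any $P$-comodule into periodic cohomology over $\F_3[\xi_1]/\xi_1^3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $E_2$ page $\Ext_A(\F_p,\F_p)$ of the Adams spectral sequence for the sphere is accessible to machine computation in any finite range, but few infinite regions of it have been described completely. One way to isolate such a region is to invert a non-nilpotent class. The model is the isomorphism $a_0^{-1}\Ext_A(\F_p,\F_p)\cong\F_p[a_0^{\pm1}]$, which goes back to Adams \cite{Ada66}. At odd primes, the next class to invert in Palmieri's theory of periodicity \cite{Pal01} is $b_{10}$, which detects $\beta_1$. See \cite{Mor26} for the role of such localizations in motivic homotopy theory.

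Throughout, $p=3$ and $k=\F_3$. Let $P=k[\xi_1,\xi_2,\dots]$ be the polynomial part of the dual Steenrod algebra $A$, and put
\[
D=k[\xi_1]/\xi_1^3,\qquad R=b_{10}^{-1}\Ext_D(k,k)=E[h_{10}]\otimes k[b_{10}^{\pm1}].
\]
There is an isomorphism $\Ext_A(k,k)\cong\Ext_P(k,Q)$ with $Q=k[a_0,a_1,\dots]$, so $\Ext_P(k,k)$ is a summand of the Adams $E_2$ page. This summand coincides with its $b_{10}$-localization above a line of slope $\frac1{23}$ \cite[\S3]{Bel20}.

Let $W=k[w_2,w_3,\dots]$, where $w_n$ has internal degree $2(3^n-5)$, and let $\partial$ be the derivation with
\[
\partial w_2=0,\qquad \partial w_n=w_2^2w_{n-1}^3\quad(n\geq3).
\]
Since $\partial^3=0$, the formula $\psi(w_n)=1\otimes w_n+\xi_1\otimes\partial w_n$ makes $W$ a $D$-comodule algebra. The main result of \cite{Bel20} is the following. Our $w_n$ is called $\widetilde w_n$ there, and we have absorbed the signs in $d_4$ into the generators.

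\begin{theorem}[{Belmont \cite[\S\S5--7 and Appendix A]{Bel20}}]\label{thm:belmont}
There is a convergent spectral sequence of $k[b_{10}^{\pm1}]$-modules
\[
E_2\cong R\otimes W\Longrightarrow b_{10}^{-1}\Ext_P(k,k).
\]
Its only nonzero differentials $d_r$ with $2\leq r\leq8$ are $d_4(f)=h_{10}\partial f$ and $d_8(h_{10}f)=b_{10}\partial^2f$ for $f\in W$. In particular, $E_9\cong b_{10}^{-1}\Ext_D(k,W)$ as bigraded vector spaces.
\end{theorem}

Belmont conjectured that $E_9=E_\infty$ and checked this by computer through stem 600. She showed that the conjecture would identify the abutment with $b_{10}^{-1}\Ext_D(k,W)$ as an $R$-module. To our knowledge, Theorem \ref{thm:belmont} has remained the best result on the problem. We prove the conjecture in a multiplicative form.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item The spectral sequence of Theorem \ref{thm:belmont} collapses at $E_9$.
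\item There is an isomorphism of bigraded $R$-algebras
\[
b_{10}^{-1}\Ext_P(k,k)\cong b_{10}^{-1}\Ext_D(k,W).
\]
\end{enumerate}
\end{theorem}

Corollary \ref{cor:additive} lists the cyclic $k[w_2]$-summands of this ring. Corollary \ref{cor:F} shows that the ring is $F$-isomorphic to $k[b_{10}^{\pm1}][w_3^3,w_4^3,\dots]$. For comparison, Palmieri \cite{Pal26} has recently shown, at all odd primes, that the unlocalized cohomology is $F$-isomorphic to a ring of invariants in the cohomology of a certain sub-Hopf algebra of the Steenrod algebra.

Belmont also conjectured that some functor from $P$-comodules to $D$-comodules preserves $b_{10}$-periodic cohomology. We construct one.

\begin{theorem}\label{thm:functor}
There is an exact functor $\sE$ from graded $P$-comodules to graded $D$-comodules, with $\sE(M)=W\otimes M$ as a graded vector space, and a natural isomorphism of $R$-modules
\[
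b_{10}^{-1}\Ext_P(k,M)\cong b_{10}^{-1}\Ext_D(k,\sE(M)).
\]
\end{theorem}

Her formulation asks in addition that $R\otimes\sE(M)$ have the size of the $E_2$ page for $M$. As a statement about bigraded vector spaces this is impossible; see Remark \ref{rem:size}.

Taking $M=Q$ gives a two-periodic complex that computes all of $b_{10}^{-1}\Ext_A(k,k)$. Its differential is explicit modulo $w_2^2$, and its higher terms are obtained recursively. We do not compute the homology of this complex in positive degree in the $a_i$, and we do not treat primes $p>3$.

\subsection{Main tool}
Modulo $w_2^2$, the relations
\[
\xi_n^3=w_{n+1}\xi_1\qquad(n\geq1)
\]
define a quotient bialgebra of $W\otimes P$. Taking the coefficient of $\xi_1$ in this quotient gives an operator $T$ on $(W/w_2^2)\otimes M$ with $T^3=0$. We lift $T$ to $W\otimes M$, and this defines $\sE(M)$.

On $\sE(k)=W$ the lifted operator is divisible by $w_2^2$, as is $\partial$. The Tate cohomology of $\partial$ is too large for degree arguments, but that of $w_2^{-2}\partial$ is very sparse. This sparseness excludes higher differentials and, with more work, hidden products.

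Several ingredients have precedents. The reduction of $T$ modulo $w_2$ is a variant of the twisting morphism that Belmont uses for $P/(\xi_1^3)$ \cite[\S8]{Bel20}, and it may be regarded as a family of $\pi$-points in the sense of \cite{FP07}. The first relation $\xi_1^3=w_2\xi_1$ defines a Tate--Oort group scheme \cite{TO70}. Dividing a differential by a non-zero-divisor is familiar from d\'ecalage \cite{BO78}. Our treatment of products borrows from Schlessinger's rigidity theorem \cite{Sch71} the idea of working where an action is free and then extending by depth.

\subsection{Outline}
Section \ref{sec:overview} fixes gradings and collects facts about $D$-comodules. Section \ref{sec:T} constructs $T$, and Section \ref{sec:functor} proves Theorem \ref{thm:functor}. These arguments do not depend on Theorem \ref{thm:belmont}, which we use in Section \ref{sec:collapse} to prove the collapse. Section \ref{sec:products} determines the products, and Section \ref{sec:explicit} makes the answer explicit.

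\section{Overview of gradings and $D$-comodules}\label{sec:overview}

As in \cite{Bel20}, we use left comodules and the conjugate generators of $P$, so that
\[
\Delta\xi_n=\sum_{i+j=n}\xi_i\otimes\xi_j^{3^i}.
\]
Every graded comodule is a sum of four shifts of comodules concentrated in degrees divisible by 4. We therefore consider only the latter, and \emph{from now on we divide all internal degrees by $4$}. Thus
\[
|\xi_n|=\tfrac12(3^n-1),\qquad |w_n|=\tfrac12(3^n-5),
\]
and $w_2,w_3,w_4$ have degrees $2,11,38$. We write $h=h_{10}\in\Ext^{1,1}$ and $b=b_{10}\in\Ext^{2,3}$, and
\[
\lambda=w_2,\qquad \bW=W/\lambda=k[w_3,w_4,\dots],\qquad S=W/\lambda^2=\bW[\lambda]/\lambda^2.
\]
Spaces of linear maps are always the graded spaces spanned by the homogeneous maps.

A \emph{$3$-complex} is a graded vector space $N$ with a homogeneous operator $t$ such that $t^3=0$. Its Tate cohomology groups are
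\[
H^0(N,t)=\ker t/\im t^2,\qquad H^1(N,t)=\ker t^2/\im t,
\]
graded by the degree in $N$. A short exact sequence of $3$-complexes gives a periodic long exact sequence, whose connecting maps out of $H^0$ and $H^1$ have the degrees of $t$ and $t^2$ respectively. Every $3$-complex is a sum of cyclic ones of lengths $1$, $2$ and $3$. It is free over $k[t]/t^3$ exactly when its Tate cohomology vanishes. Tensor products carry the operator $t\otimes1+1\otimes t$. A tensor product with a free $3$-complex is free. The tensor product of two cyclic $3$-complexes of length $2$ is the sum of a free one and a copy of $k$ in the middle degree.

A $D$-comodule is the same as a $3$-complex with $|t|=-1$, where $t$ is the coefficient of $\xi_1$ in the coaction. The periodic resolution gives
\begin{equation}\label{eq:tate}
b^{-1}\Ext_D^{2j+i,\;d+3j+i}(k,N)=H^i(N,t)_d\qquad(i=0,1;\ j\in\mathbb Z).
\end{equation}
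For a pairing of $D$-comodules, the cup product of classes represented by $f$ and $g$ is represented by
\begin{equation}\label{eq:cup}
\begin{cases}
fg&\text{if at least one class is in }H^0,\\
\pm\bigl(f\,(tg)-(tf)\,g\bigr)&\text{if both classes are in }H^1,
\end{cases}
\end{equation}
with a universal sign; compare \cite[\S5.1]{Bel20}.

The following $3$-complex occurs both in $P$ and in $W$. Part (1) of the lemma underlies the decomposition in \cite[\S4]{Bel20}.

\begin{lemma}\label{lem:U}
Let $U(u,\xi)=k[u]\{1,\xi,\xi^2\}$, with the operator $u\,\partial/\partial\xi$.
\begin{enumerate}
\item $U(u,\xi)$ is the sum of $k\{1\}$, $k\{\xi,u\}$ and a free $3$-complex.
\item $k[w]\otimes U(u,\xi)$, with the operator $u\,\partial/\partial\xi+w\,\partial/\partial u$, is the sum of $k\{1\}$ and a free $3$-complex.
\end{enumerate}
\end{lemma}

\begin{proof}
Both operators preserve polynomial degree. In (1), the part $U_m$ of polynomial degree $m\geq2$ is free on $u^{m-2}\xi^2$. In (2), the part of polynomial degree $m\geq1$ contains the free subcomplex $w^{m-1}k\{\xi,u,w\}$. Filtering the quotient by powers of $w$ gives the free subquotients $w^jU_{m-j}$ with $j\leq m-2$.
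\end{proof}

\section{A cube-zero operator modulo $w_2^2$}\label{sec:T}

We first describe the natural operators on $W\otimes M$.

\begin{definition}
Let $\cO=\Hom_{k[\lambda]}(W\otimes P,W)$. If $M$ is a $P$-comodule with coaction $m\mapsto\sum m'\otimes m''$, then $\phi\in\cO$ acts on $W\otimes M$ by
\[
w\otimes m\longmapsto\sum\phi(w\otimes m')\otimes m''.
\]
Composition of these operators corresponds to the associative product
\begin{equation}\label{eq:product}
(\phi\chi)(w\otimes f)=\sum\phi\bigl(\chi(w\otimes f')\otimes f''\bigr),\qquad\text{where }\Delta f=\sum f'\otimes f''.
\end{equation}
\end{definition}

The algebra $\cO$ contains $W$ as multiplication operators, and $\lambda$ is a central non-zero-divisor in it. Since $W$ is free over $k[\lambda]$, the quotient $\cO/\lambda^j$ is the analogous algebra for $W/\lambda^j$. Its $W$-linear elements correspond to $k$-linear maps $P\to W/\lambda^j$.

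\begin{definition}\label{def:T}
Let
\[
G=(S\otimes P)/(\xi_n^3-w_{n+1}\xi_1:n\geq1).
\]
This is a free $S$-module on the monomials in the $\xi_n$ with all exponents at most $2$. For $f\in P$, let $T(f)\in S$ be the coefficient of the basis element $\xi_1$ in the image of $f$ in $G$.
\end{definition}

Thus $T$ is an $S$-linear element of $\cO/\lambda^2$ of degree $-1$, and $T(1)=0$. Write $T=T_0+\lambda T_1$ with $T_0,T_1\colon P\to\bW$. Directly from the definition,
\begin{equation}\label{eq:T0}
T_0(\xi_1)=1,\qquad T_0(\xi_n^3)=w_{n+1}\quad(n\geq2),\qquad T_1(\xi_1^3)=1,
\end{equation}
and $T_0$ vanishes on all other monomials. This section proves the following.

\begin{proposition}\label{prop:cube}
We have $T^3=0$ in $\cO/\lambda^2$.
\end{proposition}

\begin{lemma}\label{lem:G}
The algebra $G$ is a quotient bialgebra of $S\otimes P$ over $S$. If $s=\xi_1$ and $\eta_n=\xi_n+w_ns^2$ for $n\geq2$, then
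\[
G=S[s,\eta_2,\eta_3,\dots]/(s^3-\lambda s,\ \eta_n^3-w_{n+1}s).
\]
The elements $s$ and $\eta_2$ are primitive, and for $n\geq3$,
\[
\Delta\eta_n=\eta_n\otimes1+1\otimes\eta_n+\lambda w_{n-1}^3\,\eta_2\otimes s.
\]
\end{lemma}

\begin{proof}
In $G$ we have $\xi_n^9=\lambda w_{n+1}^3s$ and $\xi_n^{27}=0$. For $n\geq2$, the reduced coproduct of $\xi_n^3$ therefore maps to $\xi_1^3\otimes\xi_{n-1}^9=\lambda^2w_n^3\,s\otimes s=0$ in $G\otimes_SG$. Since $\xi_1$ and $\xi_1^3$ are primitive, the coproduct descends to $G$.

The presentation follows from $s^6=\lambda^2s^2=0$. For $n\geq2$, the reduced coproduct of $\xi_n$ in $G$ is $w_n\,s\otimes s+\lambda w_{n-1}^3\,\xi_2\otimes s$, where the second term is omitted if $n=2$. The reduced coproduct of $w_ns^2$ is $2w_n\,s\otimes s$, and $\lambda\xi_2=\lambda\eta_2$. This gives the stated formulas.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cube}]
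Let $\Delta^{(3)}\colon G\to G^{\otimes3}$ be the iterated coproduct, with tensor products over $S$. We must show that $T^{\otimes3}\Delta^{(3)}=0$.

The relations in Lemma \ref{lem:G} are additive, so there is an $S$-algebra map $\Delta_0\colon G\to G^{\otimes3}$ sending each generator $x\in\{s,\eta_2,\eta_3,\dots\}$ to $x\otimes1\otimes1+1\otimes x\otimes1+1\otimes1\otimes x$. There is also an $S$-linear derivation $\zeta$ of $G$ with $\zeta s=\zeta\eta_2=0$ and $\zeta\eta_n=w_{n-1}^3$ for $n\geq3$. We have
\begin{equation}\label{eq:triple}
\Delta^{(3)}f=\Delta_0f+\lambda\,(\eta_2\otimes s\otimes1+\eta_2\otimes1\otimes s+1\otimes\eta_2\otimes s)\,\Delta_0(\zeta f).
\end{equation}
Indeed, the right side is multiplicative in $f$ because $\lambda^2=0$, and the two sides agree on generators.

The functional $T^{\otimes3}$ and every tensor in the image of $\Delta_0$ are symmetric. Hence the three summands in parentheses in \eqref{eq:triple} contribute equally to $T^{\otimes3}\Delta^{(3)}f$, and their total is zero. If $f$ is a product of $m\geq1$ generators, then $\Delta_0f$ is a sum indexed by the functions $\{1,\dots,m\}\to\{1,2,3\}$. Cyclic permutation of $\{1,2,3\}$ acts freely on these functions, so $T^{\otimes3}\Delta_0f=0$. Finally, $T^{\otimes3}\Delta_0(1)=T(1)^3=0$.
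\end{proof}

\section{Construction of the functor $\sE$}\label{sec:functor}

Suppose $\bT\in\cO$ has degree $-1$ and $\bT^3=0$. Then $\sE(M)=(W\otimes M,\bT)$ is an exact functor to $D$-comodules that preserves colimits. The element $1\in\sE(k)$ is primitive for degree reasons, so there is a natural map
\[
\Theta\colon\Ext_P(k,M)\longrightarrow\Ext_D(\sE(k),\sE(M))\longrightarrow\Ext_D(k,\sE(M)),
\]
compatible with connecting homomorphisms. We prove the following precise form of Theorem \ref{thm:functor}.

\begin{theorem}\label{thm:lift}
There is an element $\bT\in\cO$ of degree $-1$ with $\bT^3=0$ and $\bT\equiv T\pmod{\lambda^2}$. For any such $\bT$ and every $M$, the map $\Theta$ is linear over $E[h]\otimes k[b]$ and becomes an isomorphism after inverting $b$.
\end{theorem}

\subsection{Calculations modulo $w_2$}
Put $B=P\mathbin{\square}_Dk=k[\xi_1^3,\xi_2,\xi_3,\dots]$, and let $N=k\{1,\xi_1^3,\xi_2\}\subset B$.

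\begin{lemma}\label{lem:koszul}
The subspace $1\otimes N$ is a subcomplex of $(\bW\otimes B,T_0)$, and the quotient is free.
\end{lemma}

\begin{proof}
The operator $T_0$ sends $\xi_2$ to $\xi_1^3$ and kills $1$ and $\xi_1^3$, which proves the first assertion.

Give $\xi_n$ and $w_n$ weight $3^n$. If $f$ is a monomial, a term of $\Delta f$ is obtained by choosing a term $\xi_i\otimes\xi_{m-i}^{3^i}$ for each factor $\xi_m$ of $f$. The right side of the chosen term has weight $3^m$ if $i<m$, and weight $0$ if $i=m$. By \eqref{eq:T0}, only two kinds of terms contribute to the action of $T_0$.

The terms with $\xi_1$ on the left give the derivation $\partial/\partial\xi_1+\sum_{n\geq2}\xi_{n-1}^3\,\partial/\partial\xi_n$. Its first summand vanishes on $B$, and the others preserve weight.

In a term with $\xi_n^3$ on the left, three of the indices $i$ equal $n$ and the rest are zero. The weight lost on the right is at most $3^{n+1}$, which is the weight of $T_0(\xi_n^3)=w_{n+1}$. Equality holds exactly when the three chosen factors of $f$ are all $\xi_n$. The terms for which equality holds give the operator
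\[
\xi_n^e\longmapsto\tbinom e3w_{n+1}\xi_n^{e-3}=\lfloor e/3\rfloor\,w_{n+1}\xi_n^{e-3}.
\]

Thus $T_0$ does not decrease weight, and the associated graded $3$-complex is
\[
U(\xi_1^3,\xi_2)\otimes\bigotimes_{n\geq3}\bigl(k[w_n]\otimes U(\xi_{n-1}^3,\xi_n)\bigr),
\]
with the operators of Lemma \ref{lem:U}. By that lemma, it is the sum of $N$ and a free $3$-complex. The filtration is finite in each degree, so $(\bW\otimes B)/N$ has no Tate cohomology.
\end{proof}

In characteristic $3$ we have $(\ad x)^3=\ad(x^3)$ and
\begin{equation}\label{eq:ad}
(\ad x)^2y=x^2y+xyx+yx^2.
\end{equation}
In particular, $(\cO/\lambda,\ad T_0)$ is a $3$-complex.

\begin{lemma}\label{lem:obstruction}
The groups $H^i(\cO/\lambda,\ad T_0)$ vanish in degrees less than $-6$, and every class in them has a $\bW$-linear representative.
\end{lemma}

\begin{proof}
Let $C=N\oplus\xi_1N\oplus\xi_1^2N$. This is a subcoalgebra of $P$, concentrated in degrees $0$ through $6$, on which $T_0$ is the coefficient of $\xi_1$. Define
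\[
\rho\colon\cO/\lambda=\Hom(\bW\otimes P,\bW)\longrightarrow\Hom(C,\bW)
\]
by restriction to $1\otimes C$. By \eqref{eq:product}, $\ker\rho$ is a subcomplex. We show that it is acyclic and then exhibit a complement.

Write $\partial_1=\partial/\partial\xi_1$. For $f\in P$, the coefficient of $\xi_1$ in the right tensor factor of $\Delta f$ is $\partial_1f$. So $\partial_1$ is a comodule map, and it commutes with the action of $T_0$ on $\bW\otimes P$. Let $Y=(\bW\otimes P)/(1\otimes C)$, with the operator $\partial_1-T_0$. Filter $Y$ by the images of $\bW\otimes\ker\partial_1^{a+1}$ for $a=0,1,2$. The map $\partial_1^a$ identifies the $a$th subquotient with $((\bW\otimes B)/N,-T_0)$. By Lemma \ref{lem:koszul}, $Y$ is free.

Now filter $\ker\rho=\Hom(Y,\bW)$ by the subcomplexes $\Hom(Y,\bW_{\geq j})$. By \eqref{eq:product} and \eqref{eq:T0}, $\ad T_0$ acts on the subquotient $\Hom(Y,\bW_j)$ by precomposition with $\partial_1-T_0$. So each subquotient has no Tate cohomology. The filtration begins at $j=0$ and is complete and separated in each degree. By successive approximation, $\ker\rho$ has no Tate cohomology.

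Let $\cO'$ be the $\bW$-span of the nine $\bW$-linear elements
\[
T_0^a,\qquad T_0^aT_1,\qquad T_0^a[T_0,T_1]\qquad(a=0,1,2).
\]
Proposition \ref{prop:cube} and \eqref{eq:ad} give $(\ad T_0)^2T_1=0$, so $\cO'$ is a subcomplex. The elements $1$, $T_1$, $[T_0,T_1]$ have degrees $0,-3,-4$. They are $k$-valued on $C$, because $\bW$ vanishes in degrees $1$ through $10$. Their restrictions form a basis of $\Hom(N,k)$, because $T_1(\xi_1^3)=1$ and $[T_0,T_1](\xi_2)=-1$. Furthermore, $\rho(T_0^a\phi)=\rho(\phi)\circ\partial_1^a$. The map $\partial_1^a$ kills $\xi_1^{a'}N$ for $a'<a$ and takes $\xi_1^aN$ isomorphically onto $N$. It follows that $\rho$ takes our nine elements to a $\bW$-basis of $\Hom(C,\bW)$.

Hence $\cO/\lambda=\cO'\oplus\ker\rho$. As $\cO'$ lies in degrees at least $-6$, both assertions follow.
\end{proof}

\subsection{Lifting and comparison}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
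\emph{Existence.} Let $\bT_2\in\cO$ be any lift of $T$ of degree $-1$. Suppose inductively that $\bT_j^3=\lambda^j\omega$ for some $j\geq2$. Then $\omega$ commutes with $\bT_j$ and has degree $-3-2j\leq-7$. By Lemma \ref{lem:obstruction}, there is an element $\chi\in\cO$ of degree $-1-2j$ with $\omega\equiv-(\ad T_0)^2\chi\pmod\lambda$. By \eqref{eq:ad}, the cube of $\bT_{j+1}=\bT_j+\lambda^j\chi$ is divisible by $\lambda^{j+1}$. On each element of $W\otimes P$ the sequence $\bT_j$ is eventually constant, for degree reasons. Let $\bT$ be its limit.

\emph{Linearity.} Killing all the $w_n$ gives a natural map of $D$-comodules $\sE(M)\to M$. The composite of $\Theta$ with the induced map is the restriction $\Ext_P(k,M)\to\Ext_D(k,M)$. Since $T(1)=0$, the operator on $\sE(k)$ takes values in $\lambda^2W$, so $\sE(k)\to k$ is an isomorphism on $H^i(-)_0$. Thus $\Theta(h)=h\cdot1$ and $\Theta(b)=b\cdot1$. Exact functors preserve Yoneda products, so $\Theta$ commutes with multiplication by $h$ and $b$. From now on we invert $b$.

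\emph{The case $M=B$.} On $N$ the functional $\bT$ agrees with $T$, since $|\lambda^2|=4$. Therefore $k[\lambda]\otimes N$ is a subcomplex of $\sE(B)$, with
\[
\xi_2\longmapsto\xi_1^3\longmapsto\lambda\longmapsto0.
\]
It is the sum of $k\{1\}$ and a free $3$-complex. The quotient of $\sE(B)$ by this subcomplex is free over $k[\lambda]$, and its reduction modulo $\lambda$ is a free $3$-complex by Lemma \ref{lem:koszul}. So $\lambda$ acts bijectively on the Tate cohomology of the quotient. That cohomology is bounded below, and hence vanishes. We conclude that $b^{-1}\Ext_D(k,\sE(B))$ is the free $R$-module on $1$. The same holds for $b^{-1}\Ext_P(k,B)$ by change of rings, so $\Theta$ is an isomorphism for $B$.

Every $D$-comodule $L$ has a three-step filtration with trivial subquotients. Using direct sums and the five lemma, we find that $\Theta$ is an isomorphism for every $P\mathbin{\square}_DL$.

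\emph{The general case.} We use a vanishing line argument of the kind found in \cite{Mil78,Pal01}. Suppose $M$ is concentrated in degrees at least $m$. In the exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow M\longrightarrow P\mathbin{\square}_DM\longrightarrow M_1\longrightarrow0,
\end{equation}
the middle term is isomorphic to $B\otimes M$, so $M_1$ is concentrated in degrees at least $m+3$. The periodic resolution shows that $\Ext_D^{s,u}(k,M)$ and $\Ext_D^{s,u}(k,\sE(M))$ vanish if $u-\frac32s<m-\frac12$. The same holds for $\Ext_P^{s,u}(k,M)$, by induction on $s$ using the exact sequence
\[
\Ext_P^{s-1,u}(k,M_1)\longrightarrow\Ext_P^{s,u}(k,M)\longrightarrow\Ext_D^{s,u}(k,M).
\]
Multiplication by $b$ preserves $u-\frac32s$, so these bounds persist after localization.

Consider the assertion that, for all $m$ and all such $M$, the map $\Theta$ is an isomorphism when $u-\frac32s<m+c$. It holds for $c=-\frac12$. If it holds for $c$, the five lemma applied to \eqref{eq:ses} proves it for $c+\frac32$. So $\Theta$ is an isomorphism for all bounded below comodules. Every comodule is a filtered union of finite-dimensional ones, and both sides commute with filtered colimits.
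\end{proof}

\begin{remark}\label{rem:size}
By \cite[\S\S1.1, 5]{Bel20}, the $E_2$ page of Belmont's spectral sequence for a comodule $M$ is the cohomology of the exterior Hopf algebra $b^{-1}\Ext_D(k,B)=R\otimes E[e_2,e_3,\dots]$ with coefficients in $b^{-1}\Ext_D(k,M)$. In this Hopf algebra, $\xi_1^3$ represents $\pm b^{-1}he_2$ and $\xi_1^6$ represents zero. For $M=k\{1,\xi_1^3,\xi_1^6\}$, the $E_2$ page is therefore the cohomology of the Koszul complex $R\otimes W\otimes M$ with differential $\pm h\lambda\,d/d(\xi_1^3)$. The class $\lambda^2$ survives in bidegree $(0,4)$. The bidegrees $(1,5)$ and $(-1,3)$ are zero, since $h\lambda^2$ and $b^{-1}h\lambda\xi_1^3$ are boundaries. As $h$ has bidegree $(1,1)$, this $E_2$ page is not isomorphic to $R\otimes L$ for any bigraded vector space $L$.
\end{remark}

\section{Collapse at the $E_9$ page}\label{sec:collapse}

Fix $\bT$ as in Theorem \ref{thm:lift}, and let $t$ be its action on $\sE(k)=W$. Since $T(1)=0$, we may write
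\[
t=\lambda^2\tau,\qquad\partial=\lambda^2\delta.
\]
Here $\tau$ and $\delta$ are $k[\lambda]$-linear, have degree $-5$, and have cube zero. The operator $\delta$ is the derivation with $\delta\lambda=0$ and $\delta w_n=w_{n-1}^3$ for $n\geq3$. The following proposition contains Theorem \ref{thm:main}(1).

\begin{proposition}\label{prop:ranks}
In every degree, $\tau$ has the same rank as $\delta$, and $\tau^2$ has the same rank as $\delta^2$. In particular, $H^i(W,\tau)$ and $H^i(W,\delta)$ have the same dimension in every degree. All differentials $d_r$ with $r\geq9$ in Theorem \ref{thm:belmont} vanish.
\end{proposition}

\subsection{The structure of $(W,\delta)$}
For a finite set $I\subset\{4,5,\dots\}$, let $\eps_I\in\{0,1\}$ be the parity of its cardinality, and put
\[
\sigma_n=|w_n|-\tfrac52=\tfrac12(3^n-10),\qquad\sigma_I=\sum_{n\in I}\sigma_n,\qquad m_I=\sigma_I-\tfrac52\eps_I.
\]
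Let $J_I$ be the cyclic $3$-complex of length $1+\eps_I$ whose operator has degree $-5$ and whose lowest degree is $m_I$. Let $X=k[\lambda]\{1,w_3,w_3^2\}\subset(W,\delta)$, and write $\sH^i=H^i(W,\delta)$.

\begin{lemma}\label{lem:structure}
As a graded $k[\lambda,\delta]/\delta^3$-module,
\[
W\cong F\oplus\bigoplus_IX\otimes J_I
\]
with $F$ free. The summand $H^i(X\otimes J_I)$ of $\sH^i$ has one basis element in degree $m_I+o$ for each \emph{offset} $o$ in the following table.
\begin{equation}\label{eq:table}
\begin{array}{|c|c|l|l|}
\hline
\eps_I&i&\text{offsets}&\text{offsets of $k[\lambda]$-module generators}\\\hline\hline
0&0&0,2,4,6,8,10&0\\\hline
0&1&0,2,4,11,13,15&0,11\\\hline
1&0&0,2,4,11,13,15&0,11\\\hline
1&1&5,7,9,11,13,15&5\\\hline
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Multiplication gives an isomorphism of $3$-complexes
\begin{equation}\label{eq:Wtensor}
W\cong X\otimes\bigotimes_{n\geq4}U(w_{n-1}^3,w_n).
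\end{equation}
By Lemma \ref{lem:U}, the non-free part of the $n$th factor is $k\oplus k\{w_n,w_{n-1}^3\}$, and the second summand is centered at degree $\sigma_n$. The tensor product of these second summands over $n\in I$ is the sum of $J_I$ and a free $3$-complex. This gives the decomposition.

In $X$ we have $\delta w_3=\lambda^3$ and $\delta w_3^2=2\lambda^3w_3$. Hence
\[
H^0(X)=k[\lambda]/\lambda^6,\qquad H^1(X)=(k[\lambda]/\lambda^3)\{1,w_3\},
\]
which gives the first two rows. If $\eps_I=1$, write $J_I$ as the quotient of a free cyclic $3$-complex by its socle. The connecting maps give $k[\lambda]$-linear isomorphisms
\[
H^0(X\otimes J_I)_{m_I+o}\cong H^1(X)_o,\qquad H^1(X\otimes J_I)_{m_I+o}\cong H^0(X)_{o-5}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:separation}
If $\nu_n\in\{-1,0,1,2\}$ for $n\geq4$ are almost all zero but not all zero, then $|\sum\nu_n\sigma_n|\geq\frac{71}2$. Consequently, the numbers $m_I$ differ pairwise by at least $33$, and only the summand indexed by $I$ contributes to $\sH^*$ in degrees $m_I-17$ through $m_I+32$.
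\end{lemma}

\begin{proof}
Take the largest $n$ with $\nu_n\neq0$, and use $\sigma_n-2\sum_{4\leq m<n}\sigma_m=\frac{71}2+10(n-4)$. The consequences follow from the definition of $m_I$ and from \eqref{eq:table}.
\end{proof}

\subsection{Degree-counting}

\begin{proof}[Proof of Proposition \ref{prop:ranks}]
Define
\[
\alpha(d)=\operatorname{rank}\tau|_{W_d}-\operatorname{rank}\delta|_{W_d},\qquad
\beta(d)=\operatorname{rank}\tau^2|_{W_d}-\operatorname{rank}\delta^2|_{W_d}.
\]
Multiplication by $\lambda$ is injective, so these are also the corresponding differences of ranks for $t$ and $\partial$. Thus
\begin{equation}\label{eq:count}
\begin{aligned}
\dim H^0(W,\partial)_d-\dim H^0(W,t)_d&=\alpha(d)+\beta(d+2),\\
\dim H^1(W,\partial)_d-\dim H^1(W,t)_d&=\beta(d)+\alpha(d+1).
\end{aligned}
\end{equation}
By Theorems \ref{thm:belmont} and \ref{thm:lift}, the left sides are the values of $\dim E_9-\dim E_\infty$ in total bidegrees $(0,d)$ and $(1,d+1)$.

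Let $\alpha'(d)$ and $\beta'(d)$ be the sums of the ranks of the differentials $d_r$, $r\geq9$, leaving these two bidegrees. Differentials have total bidegree $(1,0)$ and commute with $b$. So \eqref{eq:count} also holds with $\alpha',\beta'$ in place of $\alpha,\beta$. All four functions vanish for $d<0$. Induction on $d$ now gives $\alpha=\alpha'$ and $\beta=\beta'$. In particular, $\alpha$ and $\beta$ are nonnegative.

Making the same count for $\tau$ and $\delta$, we obtain
\begin{align*}
0\leq\dim H^0(W,\tau)_d&=\dim\sH^0_d-\alpha(d)-\beta(d+10),\\
0\leq\dim H^1(W,\tau)_d&=\dim\sH^1_d-\beta(d)-\alpha(d+5).
\end{align*}
If $\alpha(d)>0$, then $\sH^0_d$ and $\sH^1_{d-5}$ are both nonzero. If $\beta(d)>0$, then $\sH^1_d$ and $\sH^0_{d-10}$ are both nonzero. In either case, Lemma \ref{lem:separation} shows that the two groups come from the same set $I$. But \eqref{eq:table} contains no such pair of offsets for either value of $\eps_I$. Therefore $\alpha=\beta=0$, and hence $\alpha'=\beta'=0$.
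\end{proof}

\section{Multiplicative structure}\label{sec:products}

\subsection{Overview of the argument}
Let $\cR=b^{-1}\Ext_P(k,k)$, and let $\cR^i$ be its part of cohomological degree $i$. We have identified $\cR$ additively with the Tate cohomology of $(W,t)$, but $t$ need not be a derivation. We study products by letting $\cR$ act on $W$. Regard $\End W=\End_{k[\lambda]}(W)$ as a $D$-comodule algebra by means of $\ad t=\lambda^2\ad\tau$.

\begin{lemma}\label{lem:ell}
There is a ring map $\ell\colon\cR\to b^{-1}\Ext_D(k,\End W)$ such that $\Theta(ay)=\ell(a)\cdot\Theta(y)$ under the evaluation pairing. If $a\in\cR^i$ with $i\in\{0,1\}$, then any representative $\ell_a\in\End W$ of $\ell(a)$ is congruent modulo $\lambda^2$ to multiplication by $\ell_a(1)$.
\end{lemma}

\begin{proof}
The exact functor $\sE$ takes values in $k[\lambda,t]/t^3$-modules that are free over $k[\lambda]$. It therefore induces a ring map
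\[
\ell\colon\Ext_P(k,k)\longrightarrow\Ext_{k[\lambda,t]/t^3}(W,W)\cong\Ext_D(k,\End W),
\]
and $\Theta(a)=\ell(a)\cdot1$. Modulo $\lambda^2$, the operator on $W$ is zero, so reduction gives a ring map from $b^{-1}\Ext_D(k,\End W)$ to $R\otimes\End_{k[\lambda]}(S)$. Because $T$ is $S$-linear, the functor $\sE/\lambda^2$ takes values in $S[t]/t^3$-modules that are free over $S$. Hence the reduction of each $\ell(a)$ lies in $R\otimes S$.

In particular, $\Theta(b)=b$ implies that $\ell(b)=b[\phi]$, where $\phi$ has degree zero, commutes with $t$, and is congruent to the identity modulo $\lambda^2$. Such a $\phi$ is invertible and fixes $1$. So $\ell$ extends to $\cR$ with the stated properties.
\end{proof}

Most of the work lies in proving the following.

\begin{proposition}\label{prop:straighten}
There is a graded $k[\lambda]$-linear isomorphism $\Phi\colon(W,\delta)\to(W,\tau)$ with $\Phi(1)=1$ such that $\Phi^{-1}\ell_a\Phi$ is congruent to a multiplication operator modulo $\lambda^4$ for $a\in\cR^0$, and modulo $\lambda^2$ for $a\in\cR^1$.
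\end{proposition}

To prove it, we construct a ring structure on $W/\lambda^4$ for which $\tau$ is a derivation and $\cR^0$ acts by multiplications, and then choose generators on which $\tau$ has the desired form. The proposition determines the products in $\cR$ up to an error governed by the sparse groups $\sH^*$. A final degree count shows that this error vanishes.

\subsection{A normal form for $\tau$}

\begin{lemma}\label{lem:derivation}
The operator induced by $\tau$ on $\bW$ is a derivation.
\end{lemma}

\begin{proof}
Let $f\in W$. Since $T$ is $S$-linear, $[\bT,f]=\lambda^2\chi$ for some $\chi\in\cO$. As $(\ad\bT)^3=0$, we have $(\ad\bT)^2\chi=0$. By Lemma \ref{lem:obstruction}, $\chi\equiv\chi'+[T_0,\chi'']\pmod\lambda$, where $\chi'$ is $\bW$-linear. Now let these operators act with $M=k$. Then $\chi$ acts as $[\tau,f]$, and $T_0$ acts as zero. So $[\tau,f]$ is $\bW$-linear modulo $\lambda$. It is therefore multiplication by $[\tau,f](1)=\tau f$, and this is the Leibniz rule.
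\end{proof}

\begin{lemma}\label{lem:normal}
Let $1\leq j\leq4$. Suppose the graded $k[\lambda]$-module $W/\lambda^j$ has a commutative $k[\lambda]$-algebra structure which reduces to the usual one on $\bW$ and for which $\tau$ is a derivation. Then it is a polynomial algebra over $k[\lambda]/\lambda^j$ on generators $v_3,v_4,\dots$, with $|v_n|=|w_n|$ and $\tau v_n=v_{n-1}^3$, where $v_2=\lambda$.
\end{lemma}

\begin{proof}
Since $W/\lambda^j$ is free over $k[\lambda]/\lambda^j$, any homogeneous lifts of polynomial generators of $\bW$ are polynomial generators. We have $W_{11}=k\{w_3\}$ and $W_6=k\{\lambda^3\}$, so Proposition \ref{prop:ranks} allows us to take $v_3=\pm w_3$.

Let $n\geq4$, and suppose $v_3,\dots,v_{n-1}$ have been chosen. The $k[\lambda]$-subalgebra $V'$ that they generate contains all elements of degree less than $|w_n|$. In particular it contains $\tau w_n$, which is killed by $\tau^2$ and has degree $m=m_{\{n\}}=3|w_{n-1}|$. As in \eqref{eq:Wtensor}, $V'$ is the sum of a free $3$-complex and
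\[
k[v_{n-1}^3]\otimes\bigoplus_{I\subset\{4,\dots,n-1\}}(X/\lambda^j)\otimes J_I.
\]
Each $(X/\lambda^j)\otimes J_I$ lies in degrees at most $\sigma_I+28+\frac52$, which is less than $m$ by Lemma \ref{lem:separation}. So $H^1(V')_m$ is spanned by $v_{n-1}^3$, and
\[
\tau(w_n-f)=c\,v_{n-1}^3
\]
for some homogeneous $f\in V'$ and some $c\in k$.

Suppose $c=0$. Then $\bW$ and $V'/\lambda$ have the same $\tau$-boundaries in degree $m$. The decomposition above with $j=1$ shows that $v_{n-1}^3$ is not among them, so $H^1(\bW,\tau)_m\neq0$. On the other hand, multiplication by $\lambda$ on $W$ gives an exact sequence
\[
H^1(W,\tau)_m\longrightarrow H^1(\bW,\tau)_m\longrightarrow H^0(W,\tau)_{m-12}.
\]
The outer terms vanish by Proposition \ref{prop:ranks}, \eqref{eq:table} and Lemma \ref{lem:separation}. This is a contradiction. Hence $c\neq0$, and we take $v_n=c^{-1}(w_n-f)$.
\end{proof}

\subsection{A product modulo $w_2^4$}
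Put $V=W/\lambda^4$ and $\Gamma=\cR^0$. For $a\in\Gamma$, the operator $\ell_a$ commutes with $\tau$ and is well defined modulo $\lambda^4$. Thus $V$ is a module over the commutative ring $\Gamma$, and $\lambda$ and $\tau$ act on it $\Gamma$-linearly. We will use that
\begin{equation}\label{eq:low}
\text{below degree $22$, $V$ is concentrated in degrees }0,2,4,6,11,13,15,17.
\end{equation}

\begin{lemma}\label{lem:star}
There is a graded, commutative, associative product $*$ on $V$, with unit $1$, which is bilinear over $\Gamma$ and over $k[\lambda]$, and for which $\tau$ is a derivation. Modulo $\lambda^2$ it is the usual product on $S$.
\end{lemma}

\begin{proof}
\emph{Step 1: a covering.} By Lemma \ref{lem:derivation}, we may apply Lemma \ref{lem:normal} with $j=1$ to obtain generators $v_n$ of $\bW$. For $i=4,5,6$, choose a homogeneous lift $u_i\in W$ of $v_i^2$. Let $c_i\in\Gamma$ be the class with $\Theta(c_i)=[\tau^2u_i]$. On each subquotient $\lambda^rV/\lambda^{r+1}V\cong\bW$, $0\leq r\leq3$, the class $c_i$ acts as multiplication by $2v_{i-1}^6$.

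We use subscripts to denote localization at the corresponding classes $c_i$. Since $v_3^6,v_4^6,v_5^6$ is a regular sequence in $\bW$, the \v Cech sequence
\begin{equation}\label{eq:cech}
0\longrightarrow V\longrightarrow\bigoplus_iV_i\longrightarrow\bigoplus_{i<j}V_{ij}\longrightarrow V_{456}
\end{equation}
is exact with $\bW$ in place of $V$. By the finite $\lambda$-adic filtration, it is exact for $V$ and also for $S$.

\emph{Step 2: local structure.} Let $\bullet$ be a set of indices containing $i$. Put $y_i=u_i/c_i$ and $z_i=\tau y_i$. These have degrees $10$ and $5$, and $\tau z_i=1$. We claim that
\begin{equation}\label{eq:invariants}
\Gamma_\bullet\longrightarrow\ker(\tau|V_\bullet),\qquad a\longmapsto a\cdot1,
\end{equation}
is bijective.

If $f\in\bW_\bullet$ and $\tau f=0$, then $f=\tau^2(fy_i)$. So $H^0(\bW_\bullet,\tau)=0$, and hence $H^0(V_\bullet,\tau)=0$. Since $\tau^2V\subset\Gamma\cdot1$, this proves surjectivity. For injectivity, it suffices to show that $c_ia=0$ whenever $a\in\Gamma$ and $a\cdot1=0$ in $V$. In that case $\Theta(a)=\lambda^4\Theta(a')$ for some $a'\in\Gamma$. Using commutativity of $\Gamma$, we get
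\[
\Theta(c_ia)=\lambda^4\Theta(c_ia')=\lambda^4\Theta(a'c_i)=[\lambda^4\ell_{a'}\tau^2u_i]=[t^2\ell_{a'}u_i]=0.
\]

We identify the two sides of \eqref{eq:invariants}. Applying $\tau^2$ and then $\tau$ to an arbitrary element shows that $1,z_i,y_i$ is a $\Gamma_\bullet$-basis of $V_\bullet$. In other words, $V_\bullet$ is free of rank one over $\Gamma_\bullet[\tau]/\tau^3$. The operator $\lambda$ is therefore uniquely of the form $a_0+a_1\tau+a_2\tau^2$ with $a_r\in\Gamma_\bullet$. By uniqueness and \eqref{eq:cech}, the coefficients $a_1$ and $a_2$ come from elements of $V$ of degrees $7$ and $12$. They vanish by \eqref{eq:low}, so $\lambda$ acts on $V_\bullet$ as an element of $\Gamma_\bullet$.

\emph{Step 3: cocycles.} Every \v Cech $1$-cocycle $(e_{ij})$ with $e_{ij}\in\Gamma_{ij}$ of degree $10$ or $15$ is the coboundary of elements of the $\Gamma_i$. Indeed, \eqref{eq:cech} gives homogeneous $f_i\in V_i$ with $e_{ij}=f_i-f_j$. The elements $\tau f_i$ glue to an element of $V$ of degree $5$ or $10$, which is zero by \eqref{eq:low}. So $f_i\in\Gamma_i$.

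\emph{Step 4: gluing.} Put $a_{ij}=z_i-z_j\in\Gamma_{ij}$ and $q_i=2y_i$. The elements
\[
e_{ij}=q_i-q_j-2a_{ij}z_j-a_{ij}^2
\]
are killed by $\tau$, and $e_{45}+e_{56}=e_{46}$. By Step 3, we may change each $q_i$ by an element of $\Gamma_i$ so that all $e_{ij}$ vanish. The elements $a_{ij}^3$ form a cocycle of degree $15$, so $a_{ij}^3=\gamma_i-\gamma_j$ with $\gamma_i\in\Gamma_i$.

Give $V_i$ a ring structure through the $\Gamma_i$-linear isomorphism
\[
\Gamma_i[Z]/(Z^3-\gamma_i)\longrightarrow V_i,\qquad1,Z,Z^2\longmapsto1,z_i,q_i.
\]
Under this isomorphism $\tau$ corresponds to $d/dZ$. On $V_{ij}$, the two presentations are related by the ring isomorphism $Z\mapsto Z+a_{ij}$. The products therefore agree on overlaps, and by \eqref{eq:cech} they restrict to a product $*$ on $V$. It is $k[\lambda]$-bilinear by Step 2.

\emph{Step 5: comparison modulo $\lambda^2$.} By Lemma \ref{lem:ell}, the usual product on $S$ is $\Gamma$-bilinear. Evaluating on the basis $1,Z,Z^2$ shows that every $\Gamma_\bullet$-bilinear product on $S_\bullet$ has a unique expression
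\[
(f,g)\longmapsto\sum_{0\leq r,r'\leq2}s_{rr'}*\tau^rf*\tau^{r'}g,\qquad s_{rr'}\in S_\bullet.
\]
For the usual product, the coefficients glue to elements of $S$ of degree $5(r+r')$. By \eqref{eq:low}, they vanish unless $r=r'=0$. Evaluation at $(1,1)$ gives $s_{00}=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:straighten}]
Lemmas \ref{lem:star} and \ref{lem:normal} give a $k[\lambda]$-algebra isomorphism from $W/\lambda^4$ to $(V,*)$ that carries $\delta$ to $\tau$. We claim that it lifts to a $k[\lambda]$-linear map of $3$-complexes $\Phi\colon(W,\delta)\to(W,\tau)$.

The obstruction lies in the degree zero part of $\Ext^1((W,\delta),(\lambda^4W,\tau))$, taken over $k[\lambda,\delta]/\delta^3$. By Lemma \ref{lem:structure}, it suffices to consider the summands $X\otimes J_I$. Each is filtered with subquotients $k[\lambda]\otimes w_3^rJ_I$ for $r=0,1,2$. The Ext group of such a subquotient is
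\[
H^{1-\eps_I}(\lambda^4W,\tau)_{m_I+11r-5}\cong H^{1-\eps_I}(W,\tau)_{m_I+11r-13}.
\]
The offsets $-13,-2,9$ do not occur in the second or third row of \eqref{eq:table}. By Proposition \ref{prop:ranks} and Lemma \ref{lem:separation}, these groups vanish, so $\Phi$ exists. It is an isomorphism because it is one modulo $\lambda$.

For $a\in\cR^0$, the operator $\ell_a$ is $*$-multiplication by $\ell_a(1)$ on $V$, since $*$ is $\Gamma$-bilinear. For $a\in\cR^1$, the same holds modulo $\lambda^2$, by Lemma \ref{lem:ell} and the last assertion of Lemma \ref{lem:star}. This gives the required congruences.
\end{proof}

\subsection{Excluding hidden products}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Use $\Theta$ and $\Phi$ to identify $\cR$ with $b^{-1}\Ext_D(k,(W,\partial))$ as an $R$-module, and replace $\ell_a$ by $\Phi^{-1}\ell_a\Phi$. Let $\mu(a,y)$ be the product of $a$ and $y$ in $\cR$ minus their cup product. Then $\mu$ is graded symmetric. It is linear over $R$ and $k[\lambda]$ in the second variable, and hence in both. We must show that $\mu=0$, and we may assume that $a$ and $y$ have cohomological degree $0$ or $1$.

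Represent $a$ by $\ell_a(1)$. By Proposition \ref{prop:straighten},
\[
\ell_a-\ell_a(1)=
\begin{cases}
\lambda^4\phi\text{ with }[\delta,\phi]=0&\text{if $a$ is even},\\
\lambda^2\phi\text{ with }\delta^2\phi+\delta\phi\delta+\phi\delta^2=0&\text{if $a$ is odd}.
\end{cases}
\]
Using the same letter for $y$ and a representative of it, \eqref{eq:cup} gives
\begin{equation}\label{eq:mu}
\mu(a,y)=
\begin{cases}
[\lambda^4\phi y]&a\text{ even},\\
[\lambda^2\phi y]&a\text{ odd, }y\text{ even},\\
\pm b[\lambda^4(\phi\delta+\delta\phi)y]&a\text{ and }y\text{ odd}.
\end{cases}
\end{equation}

Recall that $\im\partial=\lambda^2\im\delta$ and $\im\partial^2=\lambda^4\im\delta^2$. If $y$ is even and lies in $\im\delta^2$, or is odd and lies in $\im\delta$, the relations satisfied by $\phi$ show that \eqref{eq:mu} vanishes. By symmetry, $\mu$ factors in each variable through the surjection $H^*(W,\partial)\to\sH^*$.

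It therefore suffices to evaluate $\mu$ on the $k[\lambda]$-module generators in \eqref{eq:table}. The generator of offset $0$ in the second row is $h$ times the generator in the first row, so we may omit it. Describe a class by its \emph{type} $(\eps_I,i,o)$. The remaining generators have types
\[
(0,0,0),\quad(1,0,0),\quad(1,1,5),\quad(0,1,11),\quad(1,0,11).
\]

Let $a$ and $y$ be such generators, with index sets $I,I'$ and types $(\eps,i,o)$, $(\eps',i',o')$. If one of them is even, we may assume it is $a$. Then by \eqref{eq:mu}, $\mu(a,y)$ is represented by $\lambda^4v$, where $v$ represents an element of $\sH^{i''}$ with $i''\equiv i+i'\pmod2$, and
\[
|v|=m_I+o+m_{I'}+o'-8-ii'.
\]
If $\mu(a,y)\neq0$, then $v$ is nonzero in $\sH^{i''}$. So $|v|=m_{I''}+o''$ for some $I''$ and some offset $o''$ in \eqref{eq:table}. This gives
\[
\sigma_I+\sigma_{I'}-\sigma_{I''}=\tfrac52(\eps+\eps'-\eps_{I''})+o''-o-o'+8+ii'.
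\]
The right side has absolute value at most $29$. By Lemma \ref{lem:separation}, $I''$ is the disjoint union of $I$ and $I'$, and hence
\[
o''=o+o'-8-ii'-5\eps\eps'.
\]
This is negative unless $o$ or $o'$ equals $11$. In the remaining cases, the type of $v$ would be as follows.
\[
\begin{array}{|c||c|c|c|c|c|}
\hline
&(0,0,0)&(1,0,0)&(1,1,5)&(0,1,11)&(1,0,11)\\\hline\hline
(0,1,11)&(0,1,3)&(1,1,3)&(1,0,7)&(0,0,13)&(1,1,14)\\\hline
(1,0,11)&(1,0,3)&(0,0,-2)&(0,1,3)&(1,1,14)&(0,0,9)\\\hline
\end{array}
\]
None of these types occurs in \eqref{eq:table}. Therefore $\mu=0$.
\end{proof}

\section{Explicit form of $b_{10}^{-1}\Ext_P(k,k)$}\label{sec:explicit}

By Theorem \ref{thm:main}, $\cR=k[b^{\pm1}]\otimes(\cR^0\oplus\cR^1)$ with $\cR^i\cong H^i(W,\partial)$. By \eqref{eq:tate}, an element of $H^i(W,\partial)_d$ gives a $b_{10}$-tower in the bidegrees $(2j+i,\,4(d+3j+i))$ of the usual grading. Let $\Lambda_r(d)$ denote the module $k[\lambda]/\lambda^r$ on a generator of degree $d$, and define integers $n_d$ by
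\[
(1+q^5+q^{10})\sum_dn_dq^d=\prod_{n\geq3}\frac1{1-q^{|w_n|}}-(1+q^{11}+q^{22})\sum_Iq^{m_I}(1+\eps_Iq^5).
\]

\begin{corollary}\label{cor:additive}
As $k[\lambda]$-modules, $\cR^0$ and $\cR^1$ are the direct sums of the following contributions. Here $I$ runs over the finite subsets of $\{4,5,\dots\}$, $m=m_I$, and $d\geq0$.
\[
\begin{array}{|l|l|l|}
\hline
&\cR^0&\cR^1\\\hline\hline
\eps_I=0&\Lambda_{10}(m)&\Lambda_5(m)\oplus\Lambda_5(m+11)\\\hline
\eps_I=1&\Lambda_7(m)\oplus\Lambda_7(m+11)&\Lambda_8(m+5)\oplus\bigoplus_{r=0}^2\Lambda_2(m+11r)\\\hline
n_d\text{ copies}&\Lambda_4(d)&\Lambda_2(d)\oplus\Lambda_2(d+5)\\\hline
\end{array}
\]
\end{corollary}

\begin{proof}
We compute $\ker\delta/\lambda^4\im\delta^2$ and $\ker\delta^2/\lambda^2\im\delta$ on the summands in Lemma \ref{lem:structure}. Comparing Poincar\'e series modulo $\lambda$ shows that $F$ has $n_d$ free generators in degree $d+10$. These give the last row. The first row follows from the formulas for $\delta$ on $X$.

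For the second row, write $J_I=k\{x,y\}$ with $\delta x=y$, and put
\[
f=\lambda^3x-w_3y,\qquad g=\lambda^3x+w_3y,\qquad g'=w_3^2y-\lambda^3w_3x.
\]
In $X\otimes J_I$, the $k[\lambda]$-modules $\ker\delta$ and $\im\delta^2$ have bases $\{y,f\}$ and $\{\lambda^3y,\lambda^3f\}$. The modules $\ker\delta^2$ and $\im\delta$ have bases $\{x,y,g,g'\}$ and $\{\lambda^6x,y,g,g'\}$.
\end{proof}

\begin{corollary}\label{cor:F}
The classes $w_n^3$ with $n\geq3$ generate a polynomial subalgebra of $\cR$ over $k[b^{\pm1}]$, and this subalgebra contains the $27$th power of every homogeneous element.
\end{corollary}

\begin{proof}
Cubes are killed by $\partial$, and all boundaries are divisible by $\lambda$. This proves the first assertion. Classes of odd cohomological degree square to zero. If $f\in W$, then $f^{27}=g+\lambda^{27}g'$, where $g\in k[w_3^3,w_4^3,\dots]$ and $\partial g'=0$. The second term is a boundary because $\lambda^{10}=-\partial^2(w_3^2)$.
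\end{proof}

\begin{thebibliography}{Mor26}

\bibitem[Ada66]{Ada66}
J.~F. Adams, \emph{A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. \textbf{62} (1966), 365--377.

\bibitem[Bel20]{Bel20}
E.~Belmont, \emph{Localizing the $E_2$ page of the Adams spectral sequence}, Algebr. Geom. Topol. \textbf{20} (2020), 1965--2028. Section numbers and statements refer to the January 2019 preprint, arXiv:1901.03787.

\bibitem[BO78]{BO78}
P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[FP07]{FP07}
E.~M. Friedlander and J.~Pevtsova, \emph{$\Pi$-supports for modules for finite group schemes}, Duke Math. J. \textbf{139} (2007), 317--368.

\bibitem[Mil78]{Mil78}
H.~R. Miller, \emph{A localization theorem in homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{84} (1978), 73--84.

\bibitem[Mor26]{Mor26}
J.~Morris, \emph{Periodic phenomena in stable motivic homotopy theory}, preprint (2026), arXiv:2607.18165.

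\bibitem[Pal01]{Pal01}
J.~H. Palmieri, \emph{Stable homotopy over the Steenrod algebra}, Mem. Amer. Math. Soc. \textbf{151} (2001), no.~716.

\bibitem[Pal26]{Pal26}
J.~H. Palmieri, \emph{Toward Quillen stratification for the odd primary Steenrod algebra}, preprint (2026), arXiv:2611.04013.

\bibitem[Sch71]{Sch71}
M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\bibitem[TO70]{TO70}
J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 1--21.

\end{thebibliography}

\end{document}
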